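\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Th}{Theorem}
\newtheorem{Lma}{Lemma}[section]
\newtheorem{Dfi}{Definition}
\newtheorem{Rm}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\di}{\mathbb{D}^2}
\newcommand{\bp}{\vec{\Phi}}
\newcommand{\bs}{\vec{\Psi}}
\newcommand{\bH}{\vec{H}}
\newcommand{\bw}{\vec{w}}
\newcommand{\bn}{\vec{n}}
\newcommand{\bbe}{\vec{e}}
\newcommand{\bW}{\vec{\mathcal{W}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

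\title{Weak Limits of Palais-Smale Sequences\\ for the Willmore Functional are Willmore}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract :} Bernard and Rivi\`ere showed that the weak limit of a local Palais-Smale sequence for the Willmore functional solves the conformal Willmore equation, which contains a holomorphic Lagrange multiplier. We prove that the multiplier can be taken to be zero: the limit is Willmore, in every codimension and whatever the energy. Conversely, every Willmore immersion is the limit of such a sequence with an arbitrarily prescribed energy defect measure. In the scale of Lorentz spaces $L^{2,q}$, we find the exact range in which the sequence converges strongly, and the exact range in which smallness of the first variation forces the limit to be Willmore.

\section{Introduction}

\subsection{The Willmore Functional and its Almost Critical Points}

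Let $\bp$ be an immersion of an oriented surface $\Sigma$ into $\R^m$, $m\ge3$. We write $g$ for its induced metric, $\vec B$ for its second fundamental form, and $\bH=\frac12\,\mathrm{tr}_g\vec B$ for its mean curvature vector. The {\it Willmore functional}
\[
W(\bp):=\int_\Sigma|\bH|^2\,d\mu_g
\]
has the $L^2$-gradient
\[
\bW(\bp):=\Delta_\perp\bH+(\bH\cdot\vec B^{ij})\,\vec B_{ij}-2\,|\bH|^2\bH\,,
\]
and $\bp$ is {\it Willmore} when $\bW(\bp)=0$. This equation is invariant under the M\"obius group of $\R^m$.

Min-max arguments produce sequences along which the first variation of $W$ tends to zero, and one would like their limits to be Willmore. Bernard and Rivi\`ere \cite{BR1} studied such sequences in conformal coordinates, $g=e^{2\la}|dz|^2$. They proved that the weak limit is smooth and satisfies the {\it conformal Willmore equation}
\begin{equation}\label{cw}
\bW(\bp)=e^{-2\la}\,\Re\big(f\,\bH_0\big)\,,
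\end{equation}
where $\bH_0$ is the Weingarten operator and $f$ is some holomorphic function. This is the equation for critical points of $W$ in a fixed conformal class \cite{BPP}. It has many solutions which are not Willmore, for instance the round cylinder. Rivi\`ere \cite{Riv2} drew the same conclusion for closed surfaces whose conformal classes do not degenerate. Later min-max constructions work with a regularized functional instead \cite{Riv3}. For harmonic maps, by contrast, weak limits of Palais-Smale sequences have long been known to be harmonic \cite{Bet}.

To our knowledge, it has not been decided whether a multiplier can really appear in the limit of an unconstrained Palais-Smale sequence. We show that it cannot, and we describe the loss of compactness that does occur.

\subsection{Weak Immersions and the First Variation}

For $\Lambda>0$, let $\cE_\Lambda$ be the set of maps $\bp\in W^{2,2}(\di,\R^m)$ on the unit disk such that
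\[
\p_{x_i}\bp\cdot\p_{x_j}\bp=e^{2\la}\delta_{ij}\qquad\text{and}\qquad\|\bp\|_{W^{2,2}}+\|\la\|_{L^\infty}\le\Lambda\,.
\]
The elements of $\cE:=\bigcup_\Lambda\cE_\Lambda$ are the {\it conformal weak immersions}. On $\cE_\Lambda$, the function $\la$ is bounded in $W^{1,2}$. By Rellich's theorem, $\cE_\Lambda$ is weakly sequentially compact. If $\bp_k\wto\bp$ in $\cE_\Lambda$, then $\bH_k\wto\bH$ in $L^2$, while $\nabla\bp_k$ and $e^{\pm\la_k}$ converge boundedly in measure.

The first variation of $W$ is
\begin{equation}\label{var0}
\delta W(\bp)(\bw)=\int\Big[\bH\cdot\Delta_g\bw+\big(|\bH|^2g^{ij}-2\,\bH\cdot\vec B^{ij}\big)\,\p_{x_i}\bp\cdot\p_{x_j}\bw\Big]\,d\mu_g\,.
\end{equation}
For smooth $\bp$ and compactly supported $\bw$, it equals $\int\bW(\bp)\cdot\bw\,d\mu_g$. For $\bp\in\cE$, it reads\footnote{See the Appendix for the notation and the computation.}
\begin{equation}\label{var}
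\delta W(\bp)(\bw)=4\int_{\di}\bH\cdot\p\db\bw-\Re\big(F\cdot\db\bw\big)\,,\qquad F:=|\bH|^2\,\p\bp+4\,e^{-2\la}\big(\bH\cdot\p^2\bp\big)\,\db\bp\,.
\end{equation}
Up to a constant factor, the distribution $\delta W(\bp)$ is the divergence form of the Willmore operator discovered by Rivi\`ere \cite{Riv1}, which is denoted $div\,Q$ in \cite{BR1}. We shall use his regularity theorem: {\it if $\bp\in\cE$ and $\delta W(\bp)=0$, then $\bp$ is a smooth Willmore immersion of the open disk.}

The field $F$ is quadratic in $\nabla^2\bp$, so it is merely bounded in $L^1$ on $\cE_\Lambda$. Passing to the limit in $F$ is the whole difficulty.

\section{Main Results}

\subsection{Local Palais-Smale Sequences}

For a distribution $T$ on $\di$, we set
\[
\|T\|_{X'}:=\sup\big\{T(\bw)\ ;\ \bw\in C_c^\infty(\di,\R^m),\ \|\nabla^2\bw\|_{L^2}+\|\nabla\bw\|_{L^\infty}\le1\big\}\,.
\]
Convergence in $(W^{2,2}\cap W^{1,\infty})'$ implies convergence in this norm.

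\begin{Dfi}
A sequence $(\bp_k)$ is locally Palais-Smale if it lies in some $\cE_\Lambda$ and $\|\delta W(\bp_k)\|_{X'}\to0$.
\end{Dfi}

The lower bound on $e^{\la_k}$ is not listed in the definition given in \cite{BR1}. It is used in the proof there, however, and without it the limit could be a constant map.

\begin{Th}\label{th-ps}
Every weak limit of a local Palais-Smale sequence is a smooth Willmore immersion.
\end{Th}

In view of the regularity theorem, this is the case $T=0$ of the following statement.

\begin{Th}\label{th-gen}
Let $\bp_k\wto\bp$ in $\cE_\Lambda$, and suppose that $\|\delta W(\bp_k)-T\|_{X'}\to0$ for some distribution $T$. Then:
\begin{itemize}
\item[i)] $\delta W(\bp)=T$, and $F_k\to F$ in $\mathcal D'(\di)$;
\item[ii)] $\nabla^2\bp_k\to\nabla^2\bp$ in $L^p_{loc}(\di)$ for all $p<2$;
\item[iii)] along a subsequence, there is a finite set $S$ such that $\nabla^2\bp_k\to\nabla^2\bp$ in $L^{2,q}_{loc}(\di\setminus S)$ for all $2<q\le\infty$.
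\end{itemize}
\end{Th}

\begin{Rm}{\rm
The first variations of the area and (for $m=3$) of the enclosed volume converge in $\|\cdot\|_{X'}$ whenever $\bp_k\wto\bp$ in $\cE_\Lambda$. So Theorem~\ref{th-gen} also shows that limits of local Palais-Smale sequences for $W+a\,\mathrm{Area}+b\,\mathrm{Vol}$ are critical points of that functional.}
\end{Rm}

The proof starts from the conservation laws associated with dilations and rotations, as in \cite{Riv1,BR1} (see \cite{Ber} for their derivation from Noether's theorem). These laws control every component of the defect of $F_k$ but one, which is the multiplier. We express this last component as the defect of a product of two singular integrals of $L^1$-bounded densities, whose kernels multiply to a function with zero mean on circles. The argument that Delort \cite{Del} devised for vortex sheets (see also \cite{Sch}) then shows that this defect is purely atomic. On the other hand it cannot charge points, so it vanishes.

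\subsection{Closed Surfaces}

For a smooth immersion $\bp$ of a closed surface $\Sigma$, put $\|\bw\|_{\bp}:=\|\nabla^gd\bw\|_{L^2(g)}+\|d\bw\|_{L^\infty(g)}$. A sequence $(\bp_k)$ is {\it Palais-Smale} if
\[
\sup\big\{\delta W(\bp_k)(\bw)\ ;\ \|\bw\|_{\bp_k}\le1\big\}\longrightarrow0\,.
\]
This condition is unaffected by reparametrizations and by similarities of $\R^m$.

\begin{Dfi}
Let $U$ be a Riemann surface. A map $\bs:U\to\R^m$ is a local limit of $(\bp_k)$ if there are M\"obius transformations $\Xi_k$ and embeddings $\psi_k:U\to\Sigma$ with the following property: on each relatively compact coordinate disk, the maps $\bs_k:=\Xi_k\circ\bp_k\circ\psi_k$ lie in some $\cE_\Lambda$ and converge weakly to $\bs$.
\end{Dfi}

If $\bs$ is Willmore and $\gamma\subset U$ is an embedded loop, take a smooth function $\chi$ on a collar of $\gamma$, equal to $0$ near one end and to $1$ near the other. The integral (\ref{var0}) over the collar, with $\bw=\chi\,\vec c$, is a linear form in $\vec c\in\R^m$. It is the {\it first residue} of $\bs$ along $\gamma$.

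\begin{Th}\label{th-closed}
Let $\bs$ be a local limit of a Palais-Smale sequence.
\begin{itemize}
\item[i)] There is a point $p\in\R^m\cup\{\infty\}$, depending only on $(\Xi_k)$, such that $\bs$ is smooth and Willmore outside the discrete set $\bs^{-1}(p)$.
\item[ii)] If the $\Xi_k$ are similarities, then $\bs$ is smooth and Willmore on all of $U$. Its first residue vanishes along every embedded loop $\gamma$ such that $\psi_k(\gamma)$ separates $\Sigma$ for all $k$.
\end{itemize}
\end{Th}

When $W(\bp_k)$ is bounded, the compactness theorems of \cite{Riv2,KL,LR1} give, after M\"obius transformations and reparametrizations, a branched conformal immersion of each component of a limiting (possibly nodal) surface. Near all but finitely many points, it is a local limit in the above sense. For a Palais-Smale sequence it is therefore Willmore away from finitely many points, whether or not the conformal classes degenerate. The same holds for bubbles. We make no claim about smoothness across the exceptional points.

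\subsection{Optimality}

For sequences of exact Willmore immersions with non-degenerating conformal classes, energy is lost only through bubbles \cite{BR2}. Palais-Smale sequences obey no such rule.

\begin{Th}\label{th-defect}
\begin{itemize}
\item[i)] Let $\bp\in\cE$ and let $\sigma$ be a finite signed measure on $\di$. There exists a local Palais-Smale sequence with
\[
\bp_k\wto\bp\qquad\text{and}\qquad|\bH_k|^2d\mu_{g_k}\wto|\bH|^2d\mu_g+\sigma
\]
if and only if $\bp$ is Willmore and $\sigma\ge0$.
\item[ii)] Let $\bp$ be a smooth Willmore immersion of a closed surface, and let $\beta\ge W(\bp)$. There is a Palais-Smale sequence of smooth immersions converging uniformly to $\bp$, with $W(\bp_k)\to\beta$.
\end{itemize}
\end{Th}

Choosing for $\sigma$ the Lebesgue measure shows that Theorem~\ref{th-gen}\,iii) fails for $q=2$, on every open set. Part ii) shows that every $\beta\ge4\pi$ is a Palais-Smale level for spheres in $\R^3$, although the critical values are multiples of $4\pi$ \cite{Bry}.

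The energy is stored in long necks along which the tangent plane turns slowly. The construction is modelled on Parker's example for harmonic maps \cite{Par}, and on the Willmore necks with non-zero residue studied in \cite{LR2,LYZ}.

Our last result concerns the hypothesis. Let $W^{-2,(2,q)}$ be the space of sums of derivatives of order at most two of functions in $L^{2,q}$. For $q\le2$, convergence in this space implies convergence in $\|\cdot\|_{X'}$, so Theorem~\ref{th-ps} applies. It does not extend to any larger $q$.

\begin{Th}\label{th-sharp}
There are $\Lambda$ and a sequence $\bp_k\wto\bp$ in $\cE_\Lambda$ such that $\delta W(\bp_k)\to0$ in $W^{-2,(2,q)}(\di)$ for every $q>2$, while $\bp$ is smooth and not Willmore.
\end{Th}

\section{Proofs of the Theorems}

\subsection{Proof of Theorem~\ref{th-gen}}

Fix concentric disks $D\Subset D'\Subset\di$. It suffices to argue on $D$. Since all limits will be identified, we may pass freely to subsequences. In particular, we assume that $\nabla\bp_k\to\nabla\bp$ almost everywhere.

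\subsubsection{A Complex Potential}

For $E\in L^2$ with values in $\R^m$ and $P\in L^1$ with values in $\C^m$, let
\[
\tau_{E,P}(\bw):=4\int E\cdot\p\db\bw+\Re\big(P\cdot\db\bw\big)\,.
\]
Thus $\delta W(\bp_k)=\tau_{\bH_k,-F_k}$.

\begin{Lma}\label{lem-rep}
Along a subsequence, $\delta W(\bp_k)=\tau_{E_k,P_k}$ and $T=\tau_{E,P}$ on $D'$, where $E_k\to E$ in $L^2(D')$ and $P_k\to P$ in $L^1(D')$.
\end{Lma}
\pf Suppose that $\tau=\tau_{E^0,P^0}$ on $\di$ and that $\|\tau\|_{X'}\le\eps$, with $\eps>0$. For test functions, $\|\nabla^2\bw\|_{L^2}=\|\Delta\bw\|_{L^2}$ and $|\nabla\bw|=2|\db\bw|$. The Hahn-Banach theorem in $L^2\times C_0$ therefore gives $\tau=\tau_{E^1,P^1}$, where $P^1$ is a measure and $\|E^1\|_{L^2}+|P^1|(\di)\le C\eps$. If $\rho$ is a mollifier with small support, then on $D'$ the distribution $\tau=\rho*\tau+(\tau-\rho*\tau)$ is represented by the pair
\[
\big(\rho*E^1+E^0-\rho*E^0\,,\ \rho*P^1+P^0-\rho*P^0\big)\,.
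\]
Its norm in $L^2(D')\times L^1(D')$ is at most $2C\eps$ when the support is small enough.

Now choose a subsequence with $\|\delta W(\bp_{k+1})-\delta W(\bp_k)\|_{X'}\le2^{-k}$, apply this to each difference, and sum.\epf

Comparing the two representations of $\delta W(\bp_k)$ gives
\[
\Re\,\db\big[\p(\bH_k-E_k)+F_k+P_k\big]=0\qquad\text{on }D'.
\]
By the Poincar\'e lemma, the bracket equals $-i\,\p L_k$ for an $\R^m$-valued distribution $L_k$. The gradient of $L_k$ is bounded in $L^1+W^{-1,2}$. By the Bourgain-Brezis estimate (\ref{bb}), we may choose the additive constant so that $L_k$ is bounded in $L^2(D)$.\footnote{This use of \cite{BB} is borrowed from \cite{LMR}.} Then $Y_k:=\bH_k-E_k+i\,L_k$ is bounded in $L^2(D)$ and satisfies
\begin{equation}\label{Y}
\p Y_k=-(F_k+P_k)\,,\qquad\Re\,Y_k=\bH_k-E_k\,.
\end{equation}
We may assume that $Y_k\wto Y$ in $L^2(D)$, so that $\Re\,Y=\bH-E$.

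For $\chi\in C_c^\infty(D)$, we have $\chi Y_k=\frac1{\pi\bar z}*\p(\chi Y_k)$, and $\p(\chi Y_k)$ is bounded in $L^1$. As the kernel lies in $L^p_{loc}$ for $p<2$, it follows that
\begin{equation}\label{Lp}
Y_k\to Y\quad\text{and}\quad\bH_k\to\bH\qquad\text{in }L^p_{loc}(D),\quad p<2\,.
\end{equation}
Since $\Delta\bp_k=2e^{2\la_k}\bH_k$, the Calder\'on-Zygmund inequality gives assertion ii).

\medskip

Let $\cA$ be the algebra of compactly supported functions in $(W^{1,2}\cap L^\infty)(D)$. For $a\in\cA$ with values in $\C^m$, define the complex linear functionals
\[
N_k(a):=\int Y_k\cdot\p a-(F_k+P_k)\cdot a\,,\qquad N(a):=\int Y\cdot\p a-(F+P)\cdot a\,.
\]
They are continuous along sequences with a common compact support which converge in $W^{1,2}$ and boundedly almost everywhere. So identities for smooth functions extend to $\cA$ by mollification. In particular, (\ref{Y}) gives $N_k=0$. We are going to prove that
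\begin{equation}\label{goal}
N=0\,.
\end{equation}
This implies assertion i). Indeed, $4\,\Re\,N(\db\bw)=\delta W(\bp)(\bw)-T(\bw)$, and comparing $N_k=0$ with $N=0$ shows that $F_k\to F$ in $\mathcal D'(D)$.

\subsubsection{Dilations and Rotations}

Let $\mathfrak g:=\R\,\mathrm{Id}\oplus\mathfrak{so}(m)$.

\begin{Lma}\label{lem-noether}
For every $\mathfrak g$-valued $\Omega\in\cA$, there holds $\Re\,N(\Omega\,\db\bp)=0$.
\end{Lma}
\pf By linearity and mollification, it is enough to treat $\varphi\,\Omega$, where $\Omega\in\mathfrak g$ is constant and $\varphi\in C_c^\infty(D,\R)$. By (\ref{id1}) and $\Re\,Y=\bH-E$, the terms quadratic in the curvature cancel:
\begin{equation}\label{noe}
\Re\,N(\varphi\,\Omega\,\db\bp)=\Re\int\p\varphi\;Y\cdot\Omega\,\db\bp-\varphi\,\big[E\cdot\Omega\,\p\db\bp+P\cdot\Omega\,\db\bp\big]\,.
\end{equation}
The same formula holds with the index $k$ throughout, and its left-hand side is then zero. Each term on the right passes to the limit. The first two are products of a weakly and a strongly convergent sequence in $L^2$. In the third, $P_k$ converges in $L^1$ and $\db\bp_k$ converges boundedly almost everywhere.\epf

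\subsubsection{Vanishing of the Multiplier}

\begin{Lma}\label{lem-mult}
For every complex-valued $\varphi\in\cA$, there holds $N(\varphi\,\p\bp)=0$.
\end{Lma}
\pf We may suppose that $\varphi$ is smooth. We have $F\cdot\p\bp=2\,\bH\cdot\p^2\bp$ and $Y-2\bH=-\overline Y-2E$. Hence
\begin{equation}\label{tang}
N(\varphi\,\p\bp)=\int\p\varphi\;Y\cdot\p\bp-\varphi\,\big[(\overline Y+2E)\cdot\p^2\bp+P\cdot\p\bp\big]\,.
\end{equation}
Again, the same expression with the index $k$ is zero. This time every term passes to the limit except $\overline{Y_k}\cdot\p^2\bp_k$. After extraction, the $L^1$-bounded sequence $(\overline{Y_k}-\overline Y)\cdot\p^2(\bp_k-\bp)$ converges weakly to a finite complex measure $\theta$ on $D$. Subtracting the two formulas, we obtain
\begin{equation}\label{theta}
N(\varphi\,\p\bp)=\int\varphi\,d\theta\qquad\text{for all }\varphi\in C_c^\infty(D,\C)\,.
\end{equation}

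\noindent{\it The measure $\theta$ has no atoms.} Fix $x\in D$ and take $\varphi=\varphi_0((\cdot-x)/r)$, where $\varphi_0\in C_c^\infty(\di)$ and $\varphi_0(0)=1$. As $r\to0$, the right-hand side of (\ref{theta}) tends to $\theta(\{x\})$. The right-hand side of (\ref{tang}) tends to zero, because $\|\p\varphi\|_{L^2}$ does not depend on $r$, the function $Y$ is in $L^2$, and the bracket is in $L^1$.

\medskip
\noindent{\it The measure $\theta$ is purely atomic.} Let $\chi\in C_c^\infty(D,\R)$ be equal to $1$ on an open set $O$. Put
\[
\alpha_k:=\db\big(\chi\,\overline{Y_k}\big)\,,\qquad v_k:=\tfrac14\,\chi\,e^{2\la_k}\,\overline{Y_k}\,,\qquad\beta_k:=\db v_k\,,
\]
and define $\alpha$, $v$, $\beta$ likewise. The sequences $\alpha_k$ and $\beta_k$ are bounded in $L^1$. This follows from (\ref{Y}), the $L^2$-bounds on $Y_k$ and $\nabla\la_k$, and the product rule, which is justified by mollifying $Y_k$. Since $v_k\wto v$ in $L^2$, we have $\alpha_k\wto\alpha$ and $\beta_k\wto\beta$ as measures. Moreover,
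\begin{equation}\label{f1}
\overline{Y_k}-\overline Y=\frac1{\pi z}*(\alpha_k-\alpha)\qquad\text{on }O\,.
\end{equation}
Next, the identity $\p\db\bp_k=\frac12e^{2\la_k}\bH_k$ and (\ref{Y}) give
\[
\db(\chi\,\p\bp_k)=v_k+\overline{v_k}+\Big(\tfrac12\,\chi\,e^{2\la_k}E_k+\db\chi\;\p\bp_k\Big)\,,
\]
and the term in parentheses converges strongly in $L^2$. We apply the Beurling transform $\cB$ and use (\ref{beur}). On $O$, this yields
\begin{equation}\label{f2}
\p^2(\bp_k-\bp)=-\frac{\bar z}{\pi z^2}*(\beta_k-\beta)+\frac1{\pi z}*\overline{(\beta_k-\beta)}+o(1)\qquad\text{in }L^2\,.
\end{equation}
The two convolutions are $\cB(v_k-v)$ and $\cB(\overline{v_k}-\overline v)$, so each is bounded in $L^2$.

After extraction, $|\alpha_k-\alpha|+|\beta_k-\beta|$ converges weakly to a finite measure $\nu$. We multiply (\ref{f1}) by (\ref{f2}) and apply Lemma~\ref{lem-del} to each component. The result is
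\[
\Big|\int\varphi\,d\theta\,\Big|\le C\sum_x|\varphi(x)|\,\nu(\{x\})^2\qquad\text{for all }\varphi\in C_c^1(O)\,.
\]
So $\theta$ is purely atomic on $O$, and hence on $D$.

It follows that $\theta=0$, and (\ref{theta}) gives the lemma.\epf

By Lemma~\ref{lem-alg}, every $\C^m$-valued $a\in\cA$ can be written $a=\Omega\,\db\bp+\varphi\,\p\bp$, where $\Omega\in\cA$ is $\mathfrak g$-valued and $\varphi\in\cA$. Lemmas~\ref{lem-noether} and~\ref{lem-mult} then give $\Re\,N(a)=0$. As $N$ is complex linear, (\ref{goal}) follows. This proves assertion i), and with it Theorem~\ref{th-ps}.

\subsubsection{Strong Convergence}

Choose a subsequence along which $|\nabla^2\bp_k|^2dx$ converges weakly on $\di$. Let $S$ be the finite set of points at which the limit measure has mass at least $\eps_0$, where $\eps_0=\eps_0(\Lambda,m)>0$ is fixed below. Each point of $D\setminus S$ is the centre of a disk $B\Subset D$ such that $\int_B|\nabla^2\bp_k|^2<\eps_0$ for large $k$.

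Fix a basis $(\Omega_l)$ of $\mathfrak g$. Let $U_k$ be the vector with components $Y_k\cdot\Omega_l\,\db\bp_k$, and define $U$ likewise. By (\ref{Lp}), $U_k\to U$ in $L^1(B)$. Formula (\ref{noe}) with the index $k$ says that
\[
\Re\,\p U_k^l=-\Re\big[E_k\cdot\Omega_l\,\p\db\bp_k+P_k\cdot\Omega_l\,\db\bp_k\big]\,.
\]
The right-hand side converges in $L^1(B)$ by Vitali's theorem, since $\p\db\bp_k$ is bounded in $L^2$ and converges in measure. Hence, for $\chi\in C_c^\infty(B,\R)$, the functions $V_k:=\chi\,(U_k-U)\in L^2(\C)$ satisfy $\Re\,\p V_k\to0$ in $L^1$.

Let $\cS V:=\overline{\cB V}$. This operator is antilinear, and $\p(V+\cS V)=2\,\Re\,\p V$. Therefore
\[
s_k:=V_k+\cS V_k=\frac2{\pi\bar z}*\Re\,\p V_k\longrightarrow0\qquad\text{in }L^{2,\infty}(\C)\,.
\]

Since $(i\,\Omega_l\,\db\bp_k)\cdot\db\bp_k=0$, Lemma~\ref{lem-alg} expresses $i\,\Omega_l\,\db\bp_k$ as a real combination of the vectors $\Omega_j\,\db\bp_k$. Thus $iU_k=M_kU_k$, where $M_k$ is a real matrix given by a fixed smooth function of $\nabla\bp_k$. In the same way, $iU=MU$. It follows that
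\[
iV_k=M_kV_k+r_k\,,\qquad r_k:=\chi\,(M_k-M)\,U\longrightarrow0\quad\text{in }L^2\,.
\]
We extend $M_k|_B$ to $\C$ by inversion in $\p B$. The extension is uniformly bounded, and
\[
\|M_k\|_{BMO}\le C\,\|\nabla M_k\|_{L^2(\C)}\le C_\Lambda\sqrt{\eps_0}\,.
\]
Applying $\cS$ to the relation for $iV_k$, and substituting $\cS V_k=s_k-V_k$, we find
\[
2i\,V_k=[\cS,M_k]\,V_k+(i+M_k)\,s_k+r_k+\cS r_k\,.
\]
By the commutator estimate (\ref{crw}), we can fix $\eps_0$ so that $[\cS,M_k]$ has norm at most $1$ on $L^{2,\infty}$. Then $V_k\to0$ in $L^{2,\infty}$.

Apply Lemma~\ref{lem-alg} to the normal projections of the vectors of the canonical basis. It shows that the components of $\pi_{\bn_k}Y_k$ are linear combinations of those of $U_k$, with coefficients that converge boundedly almost everywhere. Hence $\bH_k=\pi_{\bn_k}(\Re\,Y_k+E_k)$ converges to $\bH$ in $L^{2,\infty}_{loc}(B)$. The Calder\'on-Zygmund inequality gives $\nabla^2\bp_k\to\nabla^2\bp$ in the same space. Assertion iii) now follows from (\ref{interp}).\epf

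\subsection{Proof of Theorem~\ref{th-closed}}

The isometries of the round sphere $\R^m\cup\{\infty\}$ act transitively. We can therefore write $\Xi_k^{-1}=S_k\circ\Theta_k$, where $S_k$ is a similarity and $\Theta_k$ is such an isometry. If $\Xi_k$ is a similarity, we take $\Theta_k=\mathrm{id}$. Along a subsequence, $\Theta_k\to\Theta$. Let $p:=\Theta^{-1}(\infty)$.

The set $\bs^{-1}(p)$ is discrete. Indeed, the rescalings $(\bs(x+r\,\cdot)-\bs(x))/r$ are uniformly Lipschitz, and their Hessians tend to zero in $L^2_{loc}$ as $r\to0$. So all their limits are injective linear maps.

Suppose that $\bs(x)\ne p$. The convergence $\bs_k\to\bs$ is locally uniform. Hence, on a small coordinate disk about $x$, the maps
\[
\Theta_k\circ\bs_k=S_k^{-1}\circ\bp_k\circ\psi_k
\]
lie in some $\cE_\Lambda$ and converge weakly to $\Theta\circ\bs$. The Christoffel symbols of an element of $\cE_\Lambda$ are bounded in $L^2$. So for $\bw$ supported in this disk, the intrinsic norm of $\bw$ is at most $C_\Lambda(\|\nabla^2\bw\|_{L^2}+\|\nabla\bw\|_{L^\infty})$. Since the Palais-Smale condition is invariant under similarities, $(\Theta_k\circ\bs_k)$ is locally Palais-Smale. By Theorem~\ref{th-ps}, $\Theta\circ\bs$ is smooth and Willmore near $x$. By M\"obius invariance, so is $\bs$. This proves i), and the first claim of ii), where $p=\infty$.

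Finally, let the $\Xi_k$ be similarities and let $\psi_k(\gamma)$ separate $\Sigma$. Then $(\chi\,\vec c\,)\circ\psi_k^{-1}$ extends by constants to a field $\bw_k$ on $\Sigma$ with $\|\bw_k\|_{\Xi_k\circ\bp_k}\le C$. Hence $\delta W(\Xi_k\circ\bp_k)(\bw_k)\to0$. This number is the integral (\ref{var0}) for $\bs_k$ over the collar. By (\ref{var}) and Theorem~\ref{th-gen}\,i), applied in finitely many charts, it converges to the first residue of $\bs$ evaluated on $\vec c$.\epf

\subsection{Proof of Theorem~\ref{th-defect}}

The necessity in i) follows from Theorem~\ref{th-ps} and weak lower semicontinuity. We turn to the construction.

\subsubsection{Inserting a Neck}

Let $\bp$ be a smooth conformal Willmore immersion near a point, and let $c>0$. After a translation of the domain and a similarity of the target, the point is $0$, $\bp(0)=0$, and $\p_{x_j}\bp(0)=\epsilon_j$, where $(\epsilon_j)$ is the canonical basis of $\R^m$. Let $R(\omega)$ be the rotation of angle $\omega$ in the plane $(\epsilon_1,\epsilon_3)$. Choose $\vartheta\in C_c^\infty((-2,-1))$ with $\pi\int(\vartheta')^2=c$. For large $\ell$, set
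\[
\omega_\ell(t):=\sqrt\ell\;\vartheta(t/\ell)\,,\qquad\bs_\ell(x):=R\big(\omega_\ell(\log|x|)\big)\,\bp(x)\,.
\]
The map $\bs_\ell$ is smooth and equals $\bp$ outside the annulus $A_\ell:=\{e^{-2\ell}<|x|<e^{-\ell}\}$. It converges uniformly to $\bp$ as $\ell\to\infty$.

\begin{Lma}\label{lem-neck}
For large $\ell$, the map $\bs_\ell$ is an immersion, and its metric is $(1+O(\ell^{-1}))\,g_{\bp}$ in the sense of quadratic forms. Let $(\bbe_1,\bbe_2)$ be the frame obtained by orthonormalizing $(\p_{x_1}\bs_\ell,\p_{x_2}\bs_\ell)$. There are an absolute constant $C_0$ and a constant $C$ independent of $\ell$ such that
\begin{gather}
\int_{A_\ell}|\bH_{\bs_\ell}|^2\,d\mu\longrightarrow c\,,\qquad\limsup_{\ell\to\infty}\int_{A_\ell}|\nabla\bbe_1|^2+|\nabla\bbe_2|^2\le C_0\,c\,,\label{n1}\\
\big|\delta W(\bs_\ell)(\bw)\big|\le C\,\ell^{-1/2}\,\|\nabla\bw\|_{L^\infty(|x|<e^{-\ell})}\qquad\text{for every test function }\bw\,.\label{n2}
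\end{gather}
\end{Lma}
\pf Let $r=e^t$ with $t\in[-2\ell,-\ell]$, and let $s:=\omega_\ell'(t)=O(\ell^{-1/2})$. The derivatives of $\omega_\ell$ of orders two to four are $O(\ell^{-3/2})$, and $r\le e^{-\ell}$. Hence, in $C^4(\{\frac12\le|y|\le2\})$ and uniformly in $t$,
\begin{equation}\label{model}
r^{-1}R(-\omega_\ell(t))\,\bs_\ell(ry)=\Gamma_s(y)+O(\ell^{-3/2})\,,\qquad\Gamma_s(y):=R(s\log|y|)\,(y_1\epsilon_1+y_2\epsilon_2)\,.
\end{equation}
With $u:=y_1\log|y|$, we have $\Gamma_s=y_1\epsilon_1+y_2\epsilon_2+s\,u\,\epsilon_3+O(s^2)$. So $\Gamma_s$ has metric $\delta_{ij}+O(s^2)$, Hessian $O(s)$, and mean curvature vector
\[
\tfrac s2\,\Delta u\;\epsilon_3+O(s^2)=s\,y_1|y|^{-2}\,\epsilon_3+O(s^2)\,.
\]

Consider the component of $\bW(\Gamma_s)$ along the unit normal of $\Gamma_s$ in $\R^3$ which is close to $\epsilon_3$. It is smooth in $s$. It is odd in $s$, because the reflection $\epsilon_3\mapsto-\epsilon_3$ takes $\Gamma_s$ to $\Gamma_{-s}$. Its derivative at $s=0$ is $\frac12\Delta^2u=0$. Therefore $\bW(\Gamma_s)=O(s^3)$.

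Scaling back in (\ref{model}), we obtain the claim on the metric and, on $A_\ell$,
\begin{gather*}
|\bH_{\bs_\ell}|^2=(\omega_\ell')^2\,\frac{x_1^2}{|x|^4}+\frac{O(\ell^{-3/2})}{|x|^2}\,,\qquad|\nabla\bbe_j|^2\le\frac{C_0'\,(\omega_\ell')^2+O(\ell^{-3/2})}{|x|^2}\,,\\
|\bW(\bs_\ell)|\le C\,\ell^{-3/2}\,|x|^{-3}\,,
\end{gather*}
where $C_0'$ is absolute and $\omega_\ell'$ is evaluated at $\log|x|$. Since $\int_{A_\ell}|x|^{-2}=2\pi\ell$ and $\int(\omega_\ell')^2=c/\pi$, this gives (\ref{n1}).

The field $\bW(\bs_\ell)$ vanishes outside $A_\ell$, and its integral is zero. To see the latter, take a test function $\bw$ which is constant on a neighbourhood of $\{|x|\le e^{-\ell}\}$. Only derivatives of $\bw$ enter (\ref{var0}), so $\delta W(\bs_\ell)(\bw)=\delta W(\bp)(\bw)=0$. For a general $\bw$, we can thus write
\[
\delta W(\bs_\ell)(\bw)=\int_{A_\ell}\bW(\bs_\ell)\cdot\big(\bw-\bw(0)\big)\,d\mu\,.
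\]
The pointwise bound on $\bW(\bs_\ell)$ now gives (\ref{n2}).\epf

Part ii) of the theorem follows by inserting one neck, with $c=\beta-W(\bp)$, in a conformal chart. If $\beta=W(\bp)$, the constant sequence will do.

\subsubsection{Restoring Conformality}

Let $\bp\in\cE$ be Willmore. Suppose first that $\sigma=\sum_jc_j\,\delta_{p_j}$ is a finite sum, with $c_j>0$. Insert a neck of energy $c_j$ at each $p_j$, and call the result $\bs_\ell$ again.

The Beltrami coefficient of the metric of $\bs_\ell$ is smooth, supported in the necks, and of size $O(\ell^{-1})$. Let $\psi_\ell:\di\to\di$ be the quasiconformal homeomorphism with this coefficient which fixes $0$ and $1$ (see \cite{AIM}). It is a smooth diffeomorphism, it converges uniformly to the identity, and $\bp_\ell:=\bs_\ell\circ\psi_\ell^{-1}$ is conformal. By reflection, $\psi_\ell^{\pm1}$ are holomorphic in a fixed neighbourhood of $\p\di$, where they converge smoothly to the identity.

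The frame $\vec f_j:=\bbe_j\circ\psi_\ell^{-1}$ is a positive orthonormal tangent frame of $\bp_\ell$. By (\ref{n1}) and quasiconformality, its Dirichlet energy is, for large $\ell$, bounded by a constant depending only on $\bp$ and $\sigma(\di)$. As in \cite{Hel}, the conformal factor $\la_\ell$ of $\bp_\ell$ satisfies
\[
-\Delta\la_\ell=\p_{x_1}\vec f_1\cdot\p_{x_2}\vec f_2-\p_{x_2}\vec f_1\cdot\p_{x_1}\vec f_2\,.
\]
Near $\p\di$, we have $\la_\ell=\la\circ\psi_\ell^{-1}+\log|(\psi_\ell^{-1})'|$. Write $\la_\ell$ as the solution with zero boundary values plus a harmonic function. Wente's inequality bounds the first part in $L^\infty\cap W^{1,2}$. The maximum principle and the Dirichlet principle bound the second part in the same space. Moreover,
\[
|\nabla^2\bp_\ell|\le C\,e^{\la_\ell}\big(|\nabla\la_\ell|+|\nabla\vec f_1|+|\nabla\vec f_2|\big)\,.
\]
Hence $\bp_\ell\in\cE_\Lambda$ for large $\ell$, where $\Lambda$ depends only on $\bp$ and on an upper bound for $\sigma(\di)$.

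Since $\psi_\ell^*(e^{2\la_\ell}|dz|^2)=g_{\bs_\ell}$, the maps $\psi_\ell$ are uniformly Lipschitz. So (\ref{n2}) gives
\[
|\delta W(\bp_\ell)(\bw)|=|\delta W(\bs_\ell)(\bw\circ\psi_\ell)|\le C\,\ell^{-1/2}\,\|\nabla\bw\|_{L^\infty}\,.
\]
Finally, $\bp_\ell\to\bp$ uniformly, and by (\ref{n1}) the energy measures converge weakly to $|\bH|^2d\mu_g+\sigma$.

A general $\sigma\ge0$ is a weak limit of finite sums of Dirac masses with total mass at most $\sigma(\di)$. The constant $\Lambda$ is the same for all of them, so a diagonal argument finishes the proof.\epf

\subsection{Proof of Theorem~\ref{th-sharp}}

Let $\gamma:[-1,1]\to\R^2$ be a unit speed curve with curvature $\kappa\in L^2$ and unit normal $\gamma'^\perp$. The cylinder $\bp(x)=(\gamma(x_1),x_2)$ belongs to $\cE$, with $\la=0$ and $\bH=\frac12\gamma''$. In (\ref{var0}), the terms containing $\p_{x_2}\bw$ or $\p_{x_2}^2\bw$ integrate to zero, and we are left with
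\[
\delta W(\bp)=\tfrac14\,\p_{x_1}^2\Big(2\gamma''+3\int_0^{x_1}\kappa^2\gamma'\Big)\,.
\]
For smooth $\gamma$, this equals $\frac14(2\kappa''+\kappa^3)\,\gamma'^\perp$.

Let $\kappa$ solve $2\kappa''+\kappa^3+3\kappa=0$ with $\kappa(0)=1$ and $\kappa'(0)=0$. The solution is global, by conservation of energy. Then $\delta W(\bp)=-\frac34\gamma''\ne0$, so $\bp$ is not Willmore. On the other hand,
\[
G:=2\gamma''+3\int_0^{x_1}(\kappa^2+1)\,\gamma'\qquad\text{satisfies}\qquad G''=0\,.
\]

Let $\eta_k$ be the $1$-periodic function equal to $0$ on $[0,e^{-k}]$ and to $(kt)^{-1/2}$ on $(e^{-k},1)$. Set $h_k(t):=\eta_k(kt)$. Then $h_k^2$ has mean $1$ over each period, and $\|h_k\|_{L^{2,\infty}(-1,1)}\le Ck^{-1/2}$. By (\ref{interp}), $h_k\to0$ in $L^{2,q}$ for every $q>2$, and in particular in $L^1$.

Let $\gamma_k$ be the curve with curvature $\kappa+h_k$ and with the same position and tangent as $\gamma$ at $0$. Let $\bp_k$ be the corresponding cylinder. The $\bp_k$ lie in some $\cE_\Lambda$, and $\gamma_k\to\gamma$ in $C^1$. Furthermore,
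\[
\gamma_k''\to\gamma''\ \text{ in }L^{2,q}\,,\qquad\int_0^{x_1}(\kappa+h_k)^2\gamma_k'\to\int_0^{x_1}(\kappa^2+1)\,\gamma'\ \text{ uniformly}.
\]
Thus $G_k:=2\gamma_k''+3\int_0^{x_1}(\kappa+h_k)^2\gamma_k'$ converges to $G$ in $L^{2,q}(\di)$. Consequently $\delta W(\bp_k)=\frac14\,\p_{x_1}^2(G_k-G)$ tends to zero in $W^{-2,(2,q)}$.\epf

\noindent The limit in this example solves (\ref{cw}) with a non-zero constant $f$.

\appendix
\section{Appendix}

\subsection{Notational Conventions}

We write $z=x_1+ix_2$, $\p=\frac12(\p_{x_1}-i\p_{x_2})$ and $\db=\frac12(\p_{x_1}+i\p_{x_2})$. The dot product is extended to $\C^m$ bilinearly, and so is the projection $\pi_{\bn}$ onto the normal space. For $u,v\in\C^m$, the skew-symmetric matrix $u\wedge v$ acts by $(u\wedge v)\,\xi=(v\cdot\xi)\,u-(u\cdot\xi)\,v$. Every $\bp\in\cE$ satisfies
\[
\p\bp\cdot\p\bp=0\,,\qquad\p\bp\cdot\db\bp=\tfrac12\,e^{2\la}\,,\qquad\p\db\bp=\tfrac12\,e^{2\la}\bH\,,\qquad\bH\cdot\p\bp=0\,.
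\]

\subsection{Tools from Harmonic Analysis}

\noindent{\it Lorentz spaces.} The norm of $L^{2,q}$ is equivalent to $\|t^{1/2}f^*(t)\|_{L^q(dt/t)}$, where $f^*$ is the non-increasing rearrangement of $|f|$. In particular,
\begin{equation}\label{interp}
\|f\|_{L^{2,q}}\le C\,\|f\|_{L^2}^{2/q}\,\|f\|_{L^{2,\infty}}^{1-2/q}\qquad\text{for }q>2\,.
\end{equation}
Convolution with $1/z$ maps $L^1(\C)$ into $L^{2,\infty}(\C)$. By interpolation, Calder\'on-Zygmund operators are bounded on $L^{2,\infty}$.

\medskip
\noindent{\it The Bourgain-Brezis estimate.} By \cite{BB}, every $f\in L^2(D)$ with zero mean on a disk $D$ is the divergence of a field in $(L^\infty\cap W_0^{1,2})(D)$, with norm at most $C\|f\|_{L^2}$. Let $L$ be a distribution on $D'\Supset D$ with $\nabla L\in L^1+W^{-1,2}$. Duality, applied to mollifications of $L$, gives
\begin{equation}\label{bb}
\inf_{c\in\R}\|L-c\|_{L^2(D)}\le C\,\|\nabla L\|_{(L^1+W^{-1,2})(D')}\,.
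\end{equation}

\noindent{\it Wente's inequality} (see \cite{Hel}). If $v\in W_0^{1,2}(\di)$ solves $-\Delta v=\p_{x_1}a\,\p_{x_2}b-\p_{x_2}a\,\p_{x_1}b$, then $\|v\|_{L^\infty}+\|\nabla v\|_{L^2}\le C\,\|\nabla a\|_{L^2}\|\nabla b\|_{L^2}$.

\medskip
\noindent{\it The Beurling transform.} The operator $\cB v:=\p\big(\frac1{\pi z}*v\big)$ extends to an isometry of $L^2(\C)$, and $\cB\,\db=\p$ on $W^{1,2}(\C)$. Since $\db(\bar z/z)=1/z$ and $\p(\bar z/z)=-\bar z/z^2$, every compactly supported $v\in L^2$ satisfies
\begin{equation}\label{beur}
\cB v=-\frac{\bar z}{\pi z^2}*\db v\,,\qquad\cB\overline v=\frac1{\pi z}*\overline{\db v}\,.
\end{equation}
By the theorem of Coifman, Rochberg and Weiss \cite{CRW}, the commutator $[\cB,M]$ has norm at most $C_p\|M\|_{BMO}$ on $L^p(\C)$ for $1<p<\infty$. By interpolation,
\begin{equation}\label{crw}
\|[\cB,M]\,V\|_{L^{2,\infty}}\le C\,\|M\|_{BMO}\,\|V\|_{L^{2,\infty}}\,.
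\end{equation}
When $M$ is real, $[\cS,M]\,V$ is the complex conjugate of $[\cB,M]\,V$.

\subsection{A Concentration-Cancellation Lemma}

When $K_1=K_2=1/z$, the following is the observation at the heart of Delort's theorem \cite{Del,Sch}. The proof of the general case rests on the same idea.

\begin{Lma}\label{lem-del}
Let $K_1,K_2$ be smooth on $\C\setminus\{0\}$ and homogeneous of degree $-1$, with $\int_{S^1}K_1K_2=0$. Let $\alpha_k,\beta_k$ be complex measures supported in a fixed compact set, and suppose that
\[
\alpha_k\wto0\,,\qquad\beta_k\wto0\,,\qquad|\alpha_k|+|\beta_k|\le\nu_k\wto\nu\,,
\]
where the $\nu_k$ are supported in that set too. If $a_k:=K_1*\alpha_k$ and $b_k:=K_2*\beta_k$ are bounded in $L^2_{loc}$, then for every $\varphi\in C_c^1(\C)$,
\[
\limsup_{k\to\infty}\Big|\int\varphi\,a_kb_k\Big|\le C\sum_{x\in\C}|\varphi(x)|\,\nu(\{x\})^2\,.
\]
\end{Lma}
We use this with $K_1=1/z$, and with $K_2=1/z$ or $K_2=\bar z/z^2$. The products $z^{-2}$ and $\bar z\,z^{-3}$ have zero mean on $S^1$.

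\medskip
\pf Mollifying at scales which tend to zero fast enough changes $a_k$ and $b_k$ by $o(1)$ in $L^2(\mathrm{supp}\,\varphi)$, and it preserves the hypotheses. So we may assume that $\alpha_k$ and $\beta_k$ are smooth.

Let $\zeta$ be a smooth radial function supported in $\di$ and equal to $1$ near $0$. Put $K_j^r:=\zeta(\cdot/r)\,K_j$. The kernels $K_j-K_j^r$ are smooth, so their convolutions with $\alpha_k$ and $\beta_k$ tend to zero locally uniformly. Therefore, for fixed $r$,
\[
\int\varphi\,a_kb_k=\iint G_r(x,y)\,\alpha_k(x)\,\beta_k(y)\,dx\,dy+o(1)\,,
\]
where
\[
G_r(x,y):=\int\varphi(z)\,K_1^r(z-x)\,K_2^r(z-y)\,dz\,.
\]
The kernel $G_r$ vanishes when $d:=|x-y|>2r$. For $d>0$, we estimate it as follows.

First, replacing $\varphi(z)$ by $\varphi(x)$ causes an error of at most $C\,\|\nabla\varphi\|_{L^\infty}\|K_2^r\|_{L^1}\le C\,r\,\|\nabla\varphi\|_{L^\infty}$. It remains to bound $\int K_1^r(z-x)\,K_2^r(z-y)\,dz$. By scaling, the region $|z-x|\le2d$ contributes at most a constant. On the region $|z-x|>2d$, we have
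\[
|K_2^r(z-y)-K_2^r(z-x)|\le C\,d\,|z-x|^{-2}\,,
\]
so replacing $y$ by $x$ there costs at most another constant. What is left is $\int_{|z|>2d}K_1^rK_2^r$, which is zero by hypothesis. Altogether,
\[
|G_r(x,y)|\le C\,\big(|\varphi(x)|+r\,\|\nabla\varphi\|_{L^\infty}\big)\,\mathbf 1_{\{|x-y|\le2r\}}\,.
\]

The right-hand side is upper semicontinuous, and $\nu_k\otimes\nu_k\wto\nu\otimes\nu$. Hence
\[
\limsup_{k\to\infty}\Big|\int\varphi\,a_kb_k\Big|\le C\iint_{|x-y|\le2r}\big(|\varphi(x)|+r\,\|\nabla\varphi\|_{L^\infty}\big)\,d\nu(x)\,d\nu(y)\,.
\]
Letting $r\to0$ gives the result.\epf

\subsection{Miscellaneous Identities}

\noindent{\it The first variation.} We have $2\bH=g^{ij}(\p_{x_ix_j}\bp-\Gamma_{ij}^l\,\p_{x_l}\bp)$, and $\bH$ is normal. Under the variation $\bp+t\bw$, therefore,
\[
2\,\bH\cdot\delta\bH=\bH\cdot\Delta_g\bw-2\,\big(\bH\cdot\vec B^{ij}\big)\,\p_{x_i}\bp\cdot\p_{x_j}\bw\,.
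\]
The area form varies by $g^{ij}\,\p_{x_i}\bp\cdot\p_{x_j}\bw\;d\mu_g$. Together these give (\ref{var0}). In conformal coordinates,
\begin{gather*}
\nabla\bp\cdot\nabla\bw=4\,\Re\big(\p\bp\cdot\db\bw\big)\,,\\
\sum_{i,j}\big(\bH\cdot\p_{x_ix_j}\bp\big)\,\p_{x_i}\bp\cdot\p_{x_j}\bw=8\,\Re\Big[\big(\bH\cdot\p^2\bp\big)\,\db\bp\cdot\db\bw+\tfrac12\,e^{2\la}|\bH|^2\,\p\bp\cdot\db\bw\Big]\,,
\end{gather*}
and (\ref{var}) follows.

\begin{Lma}
For $\bp\in\cE$ and $\Omega\in\mathfrak g$, there holds
\begin{equation}\label{id1}
\db\bp\cdot\Omega\,\db\bp=0\qquad\text{and}\qquad\Re\big(F\cdot\Omega\,\db\bp\big)=\bH\cdot\Omega\,\p\db\bp\,.
\end{equation}
\end{Lma}
\pf The first identity is conformality when $\Omega=\mathrm{Id}$, and it is trivial when $\Omega$ is skew-symmetric. It implies that $F\cdot\Omega\,\db\bp=|\bH|^2\,\p\bp\cdot\Omega\,\db\bp$. For $\Omega=\mathrm{Id}$, both sides of the second identity equal $\frac12e^{2\la}|\bH|^2$. For skew-symmetric $\Omega$, the number $\p\bp\cdot\Omega\,\db\bp$ is purely imaginary and $\bH\cdot\Omega\bH=0$, so both sides vanish.\epf

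\begin{Lma}\label{lem-alg}
Let $\bp\in\cE$. At almost every point, each $a\in\C^m$ decomposes as
\[
a=\Omega[a]\,\db\bp+2\,e^{-2\la}\big(a\cdot\db\bp\big)\,\p\bp\,,
\]
where $\Omega[a]\in\mathfrak g$ is real linear in $a$, with coefficients given by fixed smooth functions of $\nabla\bp$.
\end{Lma}
\pf Let $b:=2e^{-2\la}\,a\cdot\p\bp$. Then $a=b\,\db\bp+\pi_{\bn}a+2e^{-2\la}(a\cdot\db\bp)\,\p\bp$. Set
\[
\Omega[a]:=(\Re\,b)\,\mathrm{Id}+2\,e^{-2\la}\Big[\,i\,(\Im\,b)\;\db\bp\wedge\p\bp+2\,\Re\big(\pi_{\bn}a\wedge\p\bp\big)\Big]\,.
\]
The matrix in brackets is real and skew-symmetric. Applied to $\db\bp$, it gives $\frac12e^{2\la}\big(i\,(\Im\,b)\,\db\bp+\pi_{\bn}a\big)$. Hence $\Omega[a]\,\db\bp=b\,\db\bp+\pi_{\bn}a$.\epf

\begin{thebibliography}{CRW}

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec, G. Martin, {\it Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ. Press, 2009.

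\bibitem[Ber]{Ber} Y. Bernard, Noether's theorem and the Willmore functional, Adv. Calc. Var. 9 (2016).

\bibitem[BR1]{BR1} Y. Bernard, T. Rivi\`ere, Local Palais-Smale sequences for the Willmore functional, Comm. Anal. Geom. 19 (2011); arXiv:0904.0360.

\bibitem[BR2]{BR2} Y. Bernard, T. Rivi\`ere, Energy quantization for Willmore surfaces and applications, Ann. of Math. 180 (2014).

\bibitem[Bet]{Bet} F. Bethuel, Weak limits of Palais-Smale sequences for a class of critical functionals, Calc. Var. PDE 1 (1993).

\bibitem[BPP]{BPP} C. Bohle, G. P. Peters, U. Pinkall, Constrained Willmore surfaces, Calc. Var. PDE 32 (2008).

\bibitem[BB]{BB} J. Bourgain, H. Brezis, On the equation $\mathrm{div}\,Y=f$ and application to control of phases, J. Amer. Math. Soc. 16 (2003).

\bibitem[Bry]{Bry} R. Bryant, A duality theorem for Willmore surfaces, J. Differential Geom. 20 (1984).

\bibitem[CRW]{CRW} R. Coifman, R. Rochberg, G. Weiss, Factorization theorems for Hardy spaces in several variables, Ann. of Math. 103 (1976).

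\bibitem[Del]{Del} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, J. Amer. Math. Soc. 4 (1991).

\bibitem[Hel]{Hel} F. H\'elein, {\it Harmonic Maps, Conservation Laws and Moving Frames}, 2nd ed., Cambridge Univ. Press, 2002.

\bibitem[KL]{KL} E. Kuwert, Y. Li, $W^{2,2}$-conformal immersions of a closed Riemann surface into $\R^n$, Comm. Anal. Geom. 20 (2012).

\bibitem[LMR]{LMR} T. Lan, D. Martino, T. Rivi\`ere, The analysis of Willmore surfaces and its generalizations in higher dimensions, arXiv:2511.01777.

\bibitem[LR1]{LR1} P. Laurain, T. Rivi\`ere, Optimal estimate for the gradient of Green functions on degenerating surfaces and applications, Comm. Anal. Geom. 26 (2018).

\bibitem[LR2]{LR2} P. Laurain, T. Rivi\`ere, Energy quantization of Willmore surfaces at the boundary of the moduli space, Duke Math. J. 167 (2018).

\bibitem[LYZ]{LYZ} Y. Li, H. Yin, J. Zhou, 3-circle theorem for Willmore surfaces II: degeneration of the complex structure, arXiv:2411.06453.

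\bibitem[Par]{Par} T. H. Parker, Bubble tree convergence for harmonic maps, J. Differential Geom. 44 (1996).

\bibitem[Riv1]{Riv1} T. Rivi\`ere, Analysis aspects of Willmore surfaces, Invent. Math. 174 (2008).

\bibitem[Riv2]{Riv2} T. Rivi\`ere, Variational principles for immersed surfaces with $L^2$-bounded second fundamental form, J. Reine Angew. Math. 695 (2014).

\bibitem[Riv3]{Riv3} T. Rivi\`ere, Willmore minmax surfaces and the cost of the sphere eversion, J. Eur. Math. Soc. 23 (2021).

\bibitem[Sch]{Sch} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, Comm. PDE 20 (1995).

\end{thebibliography}

\end{document}
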